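\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\title{\MakeUppercase{A nearly tight exponent for the Szab\'o--Tardos problem in high dimensions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sequence of vectors in $\R^d$ avoids a sign pattern if no later term minus an earlier term has that pattern of signs. Szab\'o and Tardos [\emph{Combin.\ Probab.\ Comput.}, 2001] posed the problem of determining the largest number $m(n,d)$ such that every sequence of $n$ vectors in $\R^d$ has a subsequence of that length avoiding some pattern. We prove that $m(n,d)\geq n^{1-O(\log^2 d/d)}$. The best published lower bound was $n^{1/2+o(1)}$, in every fixed dimension. The upper bound of Szab\'o and Tardos has exponent $1-(2+o(1))/d$, so the true exponent is $1-d^{-1+o(1)}$. A factor of order $\log^2 d$ remains between the two estimates of its distance from~$1$.
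\end{abstract}

\section{Introduction}

Many Ramsey-type questions have the following form. The pairs of elements of a structure fall into a bounded number of types, and one looks for a large substructure in which some type is missing. The basic example is the theorem of Erd\H{o}s and Szekeres \cite{ES}: among $n$ distinct real numbers listed in any order, there are $\sqrt n$ with no increasing pair or $\sqrt n$ with no decreasing pair.

Here the numbers are replaced by vectors. Let $v_1,\dots,v_n\in\R^d$, where no two vectors agree in any coordinate. For $\sigma\in\{-1,1\}^d$, a set of indices is \emph{$\sigma$-free} if it has no elements $j<k$ for which the vector of signs of $v_k-v_j$ is $\sigma$. Let $m(n,d)$ be the largest integer such that every such sequence has a $\sigma$-free set of that size for some $\sigma$.

It is convenient to treat the index as one more coordinate. Put $D=d+1$, and call a finite set $P\subset\R^D$ \emph{generic} if no two of its points agree in any coordinate. Each $s\in\{-1,1\}^D$ defines a partial order $<_s$ on $P$, in which $x<_s y$ if $s_i(y_i-x_i)>0$ for all $i$. Let $w_s(P)$ be the size of a largest antichain of $<_s$. The $\sigma$-free sets of a sequence are the antichains of $<_{(1,\sigma)}$ on the points $(j,v_j)$, and $<_s$ and $<_{-s}$ have the same antichains. Thus $m(n,d)$ is the minimum of $\max_s w_s(P)$ over generic $n$-point sets $P\subset\R^D$.

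Szab\'o and Tardos \cite{ST} introduced this function and proved that, for fixed $d$,
\[
 \sqrt n\leq m(n,d)=O(n^{e_d}),\qquad\text{where}\qquad
 e_d=1-\max_{1\leq i\leq d+1}\frac1{i2^d}\sum_{j=0}^{i-1}\binom dj .
\]
In particular, $e_2=5/8$ and $e_d=1-(2+o(1))/d$. They conjectured that $m(n,2)/\sqrt n\to\infty$. Cao \cite{Cao} recently confirmed this by showing that $m(n,2)=\Omega(\sqrt n\exp(c\log^* n))$ for some $c>0$. Since $m(n,d)$ is nondecreasing in $d$, Cao's bound holds for all $d\geq2$. We know of no published lower bound with an exponent greater than $1/2$ in any fixed dimension.

In Section~\ref{sec:lower} we prove our main result: for an absolute constant $c$, and all $n$ and $d$,
\[
 m(n,d)\geq n^{1-c\log^2(d+1)/(d+1)}.
\]
This determines how fast the exponent approaches $1$, up to a factor $O(\log^2 d)$. We do not determine the exponent exactly, and our constant is so large that the bound says nothing about small dimensions. Section~\ref{sec:useful} contains the first step of the proof, which uses Dilworth's theorem to turn small antichains into an entropy inequality. Section~\ref{sec:upper} recalls why a loss of order $1/d$ is unavoidable, and the last section lists what is left open.

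For related questions on colour-avoiding paths, see \cite{Loh,TWY,GL}. Other higher-dimensional versions of the Erd\H{o}s--Szekeres theorem appear in \cite{BST,LS}.

\section{Tight systems -- a useful lemma}\label{sec:useful}

Logarithms are to base $2$. We write $H$ for entropy, $I$ for mutual information, and $h$ for the binary entropy function. We use the chain rule, the data processing inequality and Pinsker's inequality \cite{CT}. We also use the Donsker--Varadhan inequality, which follows from Jensen's inequality: for finite-valued random variables $V,V'$ and every real function $f$,
\begin{equation}\label{eq:dv}
 I(V;V')\geq \E f(V,V')-\log\E_\otimes 2^{f(V,V')},
\end{equation}
where $\E_\otimes$ is the expectation under the product of the two marginal laws.

An \emph{observation} of a random variable $X$ is a finite-valued random variable $Z$ that is drawn, with fresh randomness, from a distribution depending only on $X$. If $Q$ is conditionally independent of $Z$ given $X$, then
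\begin{equation}\label{eq:obs}
 I(Z;X\mid Q)=H(Z\mid Q)-H(Z\mid X).
\end{equation}

A \emph{system} consists of a generic set $P\subset\R^D$, a probability measure $\mu$ on $P$, and, for each $s\in\{-1,1\}^D$, a partition of $P$ into chains of $<_s$. Given a system, let $X$ have law $\mu$, and let $S$ be an independent uniformly random sign vector. Let $C$ be the pair consisting of $S$ and the chain that contains $X$ in the partition for $S$. The system is \emph{$\gamma$-tight} if
\[
 I(Z;X\mid C)\geq\gamma\, I(Z;X)\qquad\text{for every observation $Z$ of $X$.}
\]
Inequalities of this kind are known as block factorizations of entropy \cite{CP}, and are entropic forms of Brascamp--Lieb inequalities. The chain rule argument that extends them to products is standard; see \cite{LCCV}. Lexicographic products were already used for the present problem in \cite{ST}.

\begin{lem}\label{lem:tight}
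Let $\gamma>0$, and suppose that a generic set $P$ of $n$ points in $\R^D$ satisfies
\[
 2^{-D}\sum_s\log w_s(P)<(1-\gamma)\log n .
\]
Then for every $\delta>0$ there is a $\gamma$-tight system in $\R^D$ in which every point has mass in $(0,\delta]$.
\end{lem}

\begin{proof}
By Dilworth's theorem \cite{Dil}, $P$ can be partitioned into $w_s(P)$ chains of $<_s$. Fix such a partition for each $s$. For a probability measure $\mu$ on $P$, put $\Phi(\mu)=H(X\mid C)-\gamma H(X)$. The uniform measure has $H(X\mid C)\geq\log n-\E\log w_S(P)>\gamma\log n$. Choose $\mu$ to maximize the continuous function $\Phi$. Then $\Phi(\mu)>0$, so $\mu$ is not concentrated on one point.

Let $Z$ be an observation of $X$. Since $S$ is independent of $(X,Z)$, averaging $\Phi$ over the conditional laws of $X$ given $Z$ yields
\[
 H(X\mid C,Z)-\gamma H(X\mid Z)\leq H(X\mid C)-\gamma H(X).
\]
Thus the system is $\gamma$-tight. Delete the points of mass zero.

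To make the masses small, consider $P^r$ with the product measure. Let the $i$-th coordinate of $(x^1,\dots,x^r)$ be the rank of $(x^1_i,\dots,x^r_i)$ in lexicographic order. This gives a generic set in which a product of $r$ chains of $<_s$ is a chain of $<_s$. Partition $P^r$ into these products. In the new system, write $X=(X^1,\dots,X^r)$ and $C=(S,C^1,\dots,C^r)$, where $C^a$ is the chain containing $X^a$. For any observation $Z$ of $X$, the pair $(Z,X^{<a})$ is an observation of $X^a$. Therefore
\begin{align*}
 I(Z;X\mid C)
 &=\sum_a\bigl(H(X^a\mid S,C^a)-H(X^a\mid Z,X^{<a},C)\bigr)\\
 &\geq\sum_a I(Z,X^{<a};X^a\mid S,C^a)
 \ \geq\ \gamma\sum_a I(Z,X^{<a};X^a)\ =\ \gamma\, I(Z;X).
\end{align*}
So the new system is $\gamma$-tight, and its masses are at most $\delta$ when $r$ is large.
\end{proof}

\section{Point sets -- lower bound}\label{sec:lower}

By Lemma~\ref{lem:tight}, it is enough to rule out tight systems with small masses. Until Theorem~\ref{thm:main}, and in the proofs of the lemmas, $D$ exceeds a sufficiently large absolute constant. Put
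\[
 \varepsilon=2^{-40},\quad T=D^2,\quad N=D^4,\quad b=D^{23},\quad
 J=\lceil\log b\rceil/\varepsilon,\quad L=J\log b,\quad \gamma=2^{28}L/D .
\]
Then $\gamma=O(\log^2D/D)$, and both $1/\gamma$ and $2L/\gamma$ are at most $D$.

Consider a system in which every point has mass in $(0,2^{-T}]$. Replace each coordinate $x_i$ of each point $x$ by $\mu\{y:y_i<x_i\}\in[0,1)$, which changes none of the orders. A \emph{dyadic interval} is an interval $[a2^{-k},(a+1)2^{-k})\subseteq[0,1)$, where $a$ and $k$ are integers and $0\leq k\leq T$. Two dyadic intervals are nested or disjoint, and each is contained in at most $T+1$ dyadic intervals. Each coordinate of $X$ falls in a given dyadic interval of length $2^{-T}$ with probability at most $2^{1-T}$.

The proof studies a random walk along the chains. For each value of $C$, cut $[0,1)$ into consecutive half-open intervals, one for each point of the chain, in the order of the chain and with lengths proportional to the masses. Each point \emph{owns} its interval. A \emph{step} from a point $x$ is made as follows.
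\begin{itemize}
\item Choose a uniformly random sign vector. Together with $x$, it determines $C$. Choose $U$ uniformly in the interval owned by $x$.
\item Independently choose a \emph{depth} $j\in\{0,\dots,J\}$, with probability $\lambda_j$ proportional to $(1+\varepsilon)^j$.
\item Choose $U'$ uniformly in the interval $[ab^{-j},(a+1)b^{-j})$, where $a=\lfloor b^jU\rfloor$, and move to the owner of $U'$.
\end{itemize}
The \emph{label} of the step is $(C,j)$. If the starting point has law $\mu$, then $U$ is uniform in $[0,1)$ given $C$, and $U$ and $U'$ are independent and identically distributed given $(C,j,a)$. Hence the walk, together with its labels, is stationary and reversible. Let $X_0,\dots,X_N$ be this walk, where $X_0$ has law $\mu$ and step $t$ joins $X_{t-1}$ and $X_t$. Write $X_{t,i}$ for the $i$-th coordinate of $X_t$.

For a dyadic interval $A$, let $K(C,i,A)$ be the part of $[0,1)$ owned by the points $x$ of the chain with $x_i\in A$. It is an interval, because every coordinate is monotone along a chain. A step with label $(C,j)$ is \emph{long for $(i,A)$} if $K(C,i,A)$ has length at most $b^{-j-1}$. For any starting point and any fixed $i$ and $A$, conditioning on $(C,U,j)$ shows that
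\begin{equation}\label{eq:long}
 \Pr\bigl[\text{the step is long for $(i,A)$ and ends at a point $y$ with $y_i\in A$}\bigr]\leq 1/b .
\end{equation}

A \emph{box} is an observation $Y=(Y_1,\dots,Y_D)$ of $X_0$ in which each $Y_i$ is a dyadic interval containing $X_{0,i}$. Let $\tau_i$ be the least $t$ with $X_{t,i}\notin Y_i$, or $\infty$ if there is none. Coordinate $i$ is \emph{good} if $\tau_i\leq N$ and step $\tau_i$ is long for $(i,Y_i)$. The box is \emph{good} if each coordinate is good with probability at least $1-22\varepsilon$.

The main result follows by comparing the next two lemmas.

\begin{lem}\label{lem:coarse}
If the system is $\gamma$-tight, then there is a good box $Y$ with $I(Y;X_0)\leq 3L/\gamma$.
\end{lem}

\begin{lem}\label{lem:fine}
Every good box $Y$ satisfies $I(Y;X_0)\geq 2^{-26}D$.
\end{lem}

\begin{thm}\label{thm:main}
There is an absolute constant $c$ such that, for every $D\geq2$, every generic set $P$ of $n$ points in $\R^D$ satisfies
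\[
 2^{-D}\sum_s\log w_s(P)\geq\Bigl(1-\frac{c\log^2D}{D}\Bigr)\log n .
\]
In particular, $m(n,d)\geq n^{1-c\log^2(d+1)/(d+1)}$ for all $n$ and $d$.
\end{thm}

\begin{proof}
For bounded $D$, a large $c$ makes the right side nonpositive. So assume that $D$ is large. If the left side were less than $(1-\gamma)\log n$, Lemma~\ref{lem:tight} would give a $\gamma$-tight system with masses in $(0,2^{-T}]$. Lemmas~\ref{lem:coarse} and~\ref{lem:fine} would then give $2^{-26}D\leq 3L/\gamma=3\cdot2^{-28}D$, which is false.
\end{proof}

\subsection{A coarse box -- Proof of Lemma~\ref{lem:coarse}}

We first find an observation that carries little information, but given which the walk forgets its starting point in each coordinate. Choosing it by maximizing a potential is in the spirit of Tao's entropy proof of the regularity lemma \cite{Tao}. Let $\Delta_i(x)$ be the dyadic interval of length $2^{-T}$ that contains $x_i$.

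\begin{lem}\label{lem:forget}
If the system is $\gamma$-tight, then there are an observation $Z$ of $X=X_0$ and times $t_1,\dots,t_D<N$ such that $I(Z;X\mid C)\leq2L$ and, for every $i$,
\[
 I\bigl(\Delta_i(X_{t_i});X_0\mid Z\bigr)\leq 4/D .
\]
\end{lem}

\begin{proof}
Draw $C$ and $U$ from $X$ as in a step, with fresh randomness, and put $Q_j=(C,\lfloor b^jU\rfloor)$. Since $Q_{j+1}$ determines $Q_j$, equation \eqref{eq:obs} shows that for every observation $Z$, the quantity $I(Z;X\mid Q_j)$ is nonincreasing in $j$, and
\[
 I(Z;X\mid C)-I(Z;X\mid Q_J)\leq H(Q_J\mid C)= L .
\]
Put $\Psi(Z)=\frac\gamma2I(Z;X)-I(Z;X\mid Q_J)$. This is bounded above, and is zero for constant $Z$. Choose $Z$ with $\Psi(Z)\geq0$ and $\Psi(Z)\geq\sup\Psi-T/N$. By the first of these inequalities and by tightness,
\[
 I(Z;X\mid C)\leq L+\tfrac\gamma2I(Z;X)\leq L+\tfrac12I(Z;X\mid C).
\]
Hence $I(Z;X\mid C)\leq2L$.

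Let $Z'$ be a further observation of $X$. Then $\Psi(Z,Z')\leq\Psi(Z)+T/N$, and \eqref{eq:obs} gives $I(Z';X\mid Z,Q_J)\leq I(Z';X\mid Q_J)$. By the chain rule,
\begin{equation}\label{eq:further}
 I(Z';X\mid Z)\leq\frac2\gamma\Bigl(I(Z';X\mid Q_J)+\frac TN\Bigr).
\end{equation}

Fix $i$, and let $a_t=I(\Delta_i(X_t);X_0)$. Consider $t\geq1$ and write $\Delta=\Delta_i(X_t)$. Let $R$ be the triple $(C,j,\lfloor b^jU\rfloor)$ used in step $1$. Given $R$, the point $X_0$ is independent of $\Delta$, so $a_t\leq I(\Delta;R)$. By stationarity, $a_{t-1}=I(\Delta;X_1)$. Thus
\[
 a_{t-1}-a_t\geq H(\Delta\mid R)-H(\Delta\mid X_1)
 =\sum_j\lambda_j\,I\bigl(\Delta_i(X_{t-1});X_0\mid Q_j\bigr)
 \geq I\bigl(\Delta_i(X_{t-1});X_0\mid Q_J\bigr).
\]
The equality holds because $(X_1,R)$ has the same law as $(X_0,R)$, and $\Delta$ is obtained from $X_1$ by $t-1$ fresh steps. Since $a_0\leq T$ and $a_N\geq0$, some $t_i<N$ has $I(\Delta_i(X_{t_i});X_0\mid Q_J)\leq T/N$. Applying \eqref{eq:further} with $Z'=\Delta_i(X_{t_i})$ gives the bound $4T/(\gamma N)\leq4/D$.
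\end{proof}

The next lemma is the reason for the choice of the weights $\lambda_j$.

\begin{lem}\label{lem:exit}
For every box $Y$ and every $i$, the probability that $\tau_i\leq N$ and $i$ is not good is at most $19\varepsilon$.
\end{lem}

\begin{proof}
Call step $t$ \emph{exceptional} if, for some dyadic interval $A$ containing $X_{t-1,i}$, its variable $U$ is within $|K|/b$ of an endpoint of $K=K(C,i,A)$. Given $C$, the variable $U$ is uniform, and the sets $K(C,i,A)$ with $A$ of a fixed length partition $[0,1)$. So a step is exceptional with probability at most $2(T+1)/b$.

Condition on $Y$, on the walk up to $X_{t-1}$, and on the pair $(C,U)$ of step $t$. Suppose that $\tau_i\geq t$ and that step $t$ is not exceptional. Put $K=K(C,i,Y_i)$, and define the integer $r\geq0$ by $b^{-r-1}<|K|\leq b^{-r}$. If the depth $j$ is at least $r+2$, then $b^{-j}<|K|/b$, so $U'\in K$ and $\tau_i>t$. If $j\leq r-1$, then the step is long for $(i,Y_i)$, and $\tau_i=t$ with probability at least $1-1/b\geq1/2$.

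Let $p$ be the conditional probability that $\tau_i=t$ and $i$ is not good. Setting $\lambda_j=0$ for $j>J$, we have $p\leq\lambda_r+\lambda_{r+1}\leq3\lambda_r$. There are two cases in which this is nonzero.

If $1/\varepsilon\leq r\leq J$, then each of the $1/\varepsilon$ depths just below $r$ has probability at least $\lambda_r/3$. The conditional probability that $\tau_i=t$ is then at least $\lambda_r/(6\varepsilon)$, and $p$ is at most $18\varepsilon$ times that probability. If $r<1/\varepsilon$, then $p\leq9\lambda_0\leq9(1+\varepsilon)^{-J}\leq9/b$.

Taking expectations and summing over $t$ gives the bound $18\varepsilon+N(2T+11)/b\leq19\varepsilon$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:coarse}]
Take $Z$ and $t_1,\dots,t_D$ from Lemma~\ref{lem:forget}. Fix $i$ and write $\Delta=\Delta_i(X_{t_i})$. Given $Z$, call a dyadic interval $A$ \emph{heavy} if $\Pr[\Delta\subseteq A\mid Z]>\varepsilon$. There are at most $1/\varepsilon$ heavy intervals of each length. Let $Y_i$ be the largest dyadic interval that contains $X_{0,i}$ and is not heavy. If there is none, let $Y_i=\Delta_i(X_0)$.

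For a fixed value of $Z$, this rule selects $Y_i$ from a partition of $[0,1)$ into at most $2T/\varepsilon$ intervals, since each of them is half of a heavy interval. Along a chain, every coordinate passes through its partition monotonically. Thus $Y$ takes at most $2DT/\varepsilon$ values once $Z$ and $C$ are given, and
\[
 I(Z,Y;X\mid C)\leq2L+\log(2DT/\varepsilon)\leq3L .
\]
Tightness, applied to $(Z,Y)$, yields $I(Y;X_0)\leq3L/\gamma$.

By Lemma~\ref{lem:exit}, the box is good provided that $\Pr[\tau_i=\infty]\leq3\varepsilon$. Let $p$ be the probability that $\Delta$ itself is heavy. If $\Delta$ and $Z$ were independent, this probability would be at most $2^{1-T}/\varepsilon=2^{41-T}$. Apply \eqref{eq:dv} with $f$ equal to $T-41$ times the indicator of this event. We get
\[
 p\,(T-41)-1\leq I(\Delta;Z)\leq I(X_0;Z)\leq2L/\gamma\leq D,
\]
and so $p\leq\varepsilon$.

Now let $\Delta'$ have the same conditional law as $\Delta$ given $Z$, but be conditionally independent of $X_0$. If $Y_i$ is not heavy, then $\Delta'\subseteq Y_i$ with conditional probability at most $\varepsilon$. If $Y_i$ is heavy and $\Delta'\subseteq Y_i$, then $\Delta'=Y_i$ is heavy. Hence $\Pr[\Delta'\subseteq Y_i]\leq\varepsilon+p\leq2\varepsilon$. By Lemma~\ref{lem:forget} and Pinsker's inequality, the laws of $(Z,X_0,\Delta)$ and $(Z,X_0,\Delta')$ are at total variation distance at most $\sqrt{4/D}\leq\varepsilon$. Therefore $\Pr[\tau_i=\infty]\leq\Pr[\Delta\subseteq Y_i]\leq3\varepsilon$.
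\end{proof}

\subsection{Good boxes are fine -- Proof of Lemma~\ref{lem:fine}}

By reversibility, we may generate the walk in the opposite order: draw $X_N$ from $\mu$, make steps to $X_{N-1},\dots,X_0$, and finally draw $Y$ from $X_0$. We use this order throughout this subsection. Thus step $t$ now starts at $X_t$ and ends at $X_{t-1}$, and \eqref{eq:long} applies in this direction. A good coordinate is one whose last entry into $Y_i$ is made by a long step.

Let $F_t$ consist of $X_N,\dots,X_t$ and the labels of the steps between them. Let $W$ be the set of good coordinates, and let $W_t=\{i\in W:\tau_i=t\}$. Define $B=(B_1,\dots,B_D)$ by $B_i=Y_i$ for $i\in W$, and $B_i=\emptyset$ otherwise. The information that step $t$ adds about $B$ is
\[
 \kappa_t=H(B\mid F_t)-H(B\mid F_{t-1}).
\]
The heart of the proof is that each coordinate of $W_t$ contributes a constant to $\kappa_t$.

\begin{lem}\label{lem:step}
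For $1\leq t\leq N$, we have $2^{15}\kappa_t\geq\E|W_t|/400-2/N$.
\end{lem}

Before proving this, we deduce Lemma~\ref{lem:fine} from it.

\begin{proof}[Proof of Lemma~\ref{lem:fine}]
Since the box is good, $\E|W|\geq D/2$ and $H(W)\leq D\,h(22\varepsilon)\leq2^{-26}D$. By Lemma~\ref{lem:step},
\[
 2^{-25}D\leq2^{-15}\Bigl(\frac D{800}-2\Bigr)\leq\sum_t\kappa_t
 \leq I(B;F_0)\leq I(Y;F_0)+H(W).
\]
Finally, $I(Y;F_0)=I(Y;X_0)$, because $Y$ is an observation of $X_0$.
\end{proof}

To prove Lemma~\ref{lem:step}, we continue the walk from $X_{t-1}$ many times independently. (Conditionally independent copies are a familiar device for proving entropy inequalities; see \cite{ZY}.) By \eqref{eq:long}, long steps in different continuations almost never produce nested intervals. So nested intervals that miss $X_{t,i}$ must come from step $t$, and they reveal one sign of that step.

\begin{proof}[Proof of Lemma~\ref{lem:step}]
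Given $F_{t-1}$, a \emph{continuation} consists of steps $t-1,\dots,1$ and a draw of $Y$. Take continuations $1,2,\dots$ that are conditionally independent given $F_{t-1}$, and let $B^u$ be the value of $B$ in continuation $u$. Put
\[
 H_k=H(B^1,\dots,B^k\mid F_t),\qquad
 \Gamma_k=I(B^1,\dots,B^k\,;\,B^{k+1},\dots,B^{2k}\mid F_t)=2H_k-H_{2k}.
\]
Since $H_k/k\geq H(B\mid F_{t-1})$ for all $k$, telescoping gives
\begin{equation}\label{eq:tele}
 \sum_{k=1,2,4,\dots}\frac{\Gamma_k}{2k}
 =\sum_{k=1,2,4,\dots}\Bigl(\frac{H_k}k-\frac{H_{2k}}{2k}\Bigr)\leq\kappa_t .
\end{equation}

\medskip\noindent\emph{The report of a group.}
Say that a continuation \emph{marks} $i$ if $i\in W_t$ in that continuation. Given $F_{t-1}$, the continuations mark $i$ independently, each with probability $\theta_i=\Pr[i\in W_t\mid F_{t-1}]$.

Consider a group of $k\leq2^{15}D^5$ continuations. A member $u$ is \emph{confirmed for $i$} if $X_{t,i}\notin B^u_i$ and $\emptyset\neq B^v_i\subseteq B^u_i$ for some other member $v$. The group \emph{errs} if some member is confirmed for a coordinate that it does not mark.

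Suppose that $u$ is confirmed for $i$ by $v$, but does not mark $i$. In continuation $u$, coordinate $i$ is good and $\tau_i\leq t$, so in fact $\tau_i<t$. Thus some step of continuation $u$ is long for $(i,A)$ and ends with its $i$-th coordinate in $A$, where $A$ is one of the at most $T+1$ dyadic intervals containing $B^v_i$. Condition on $F_{t-1}$ and on continuation $v$, and apply \eqref{eq:long}. A union bound shows that, given $F_{t-1}$, the group errs with probability at most
\[
 Dk^2N(T+1)/b\leq\beta,\qquad\text{where }\beta=D^{-5}.
\]

The \emph{report} of the group is the following vector $V=(V_1,\dots,V_D)$. If the group does not err and at least two members are confirmed for $i$, then $V_i=B^u_i$ for the first such member $u$. Otherwise $V_i=\emptyset$. The report has three properties.
\begin{enumerate}
\item[(a)] It is determined by $F_t$, the vectors $B^u$ of the members, and the bit saying whether the group errs.
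\item[(b)] If $V_i\neq\emptyset$, then $X_{t,i}\notin V_i$, $X_{t-1,i}\in V_i$, and step $t$ is long for $(i,V_i)$.
\item[(c)] Given $F_{t-1}$, the probability that $V_i\neq\emptyset$ is at most $(k\theta_i)^2/2$, and it is at least $0.9$ if $k\theta_i\geq20$.
\end{enumerate}
Property (a) is immediate. Property (b) and the upper bound in (c) hold because, in the absence of an error, every member confirmed for $i$ marks $i$. For the lower bound, suppose that three members mark $i$. Their intervals all contain $X_{t-1,i}$, so they are nested, and two of the three are confirmed. If $k\theta_i\geq20$, then by Chebyshev's inequality fewer than three members mark $i$ with probability at most $20/18^2<0.1-\beta$.

\medskip\noindent\emph{Comparing two reports.}
Let $M=2^{14}$, and let $q^*$ be the least power of two that is at least $D^5$. For a power of two $q\leq q^*$, let $V$ be the report of the group $\{1,\dots,q\}$, and let $V'$ be the report of the group $\{Mq+1,\dots,2Mq\}$. By (a),
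\begin{equation}\label{eq:reports}
 I(V;V'\mid F_t)\leq\Gamma_{Mq}+2h(\beta).
\end{equation}
Define the score $f_q=\sum_if_{q,i}$, where
\[
 f_{q,i}=\begin{cases}
 0&\text{if }V_i=\emptyset,\\
 1/2&\text{if }V_i\cap V'_i\neq\emptyset,\\
 -2&\text{otherwise.}
 \end{cases}
\]

Fix the value of $F_t$. We claim that $\E_\otimes2^{f_q}\leq1+3\beta$. Under the product law, $V$ and $V'$ arise from two independent copies of step $t$. Let $S'$ be the sign vector of the second copy. It is uniform and independent of $V$. Condition on $V$, and suppose that it has $r$ nonempty entries. For each of them, let $\sigma_i=1$ if $V_i$ lies to the right of $X_{t,i}$, and $\sigma_i=-1$ if it lies to the left. If $V'_i$ meets $V_i$, then by (b) the second copy of the step moves coordinate $i$ in the direction $\sigma_i$. This step joins two points of a chain of $<_{S'}$, so if it moves at all, its vector of directions is $S'$ or $-S'$. Therefore
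\[
 2^{f_q}\leq\sum_{\eta=\pm1}\ \prod_{i:V_i\neq\emptyset}g(\eta\sigma_iS'_i),
 \qquad\text{where }g(1)=\sqrt2\text{ and }g(-1)=1/4 .
\]
The expectation of the right side is $2\bigl((\sqrt2+1/4)/2\bigr)^r$, which is less than $1$ when $r\geq4$.

When $r\leq3$, we have $2^{f_q}<3$, and $2^{f_q}\leq1$ unless some $V_i$ meets $V'_i$. In that event, one of these two intervals contains the other. Condition on the report with the smaller interval, and apply (b) and \eqref{eq:long} to the other copy of the step. This shows that the event has probability at most $2D(T+1)/b\leq\beta$ under the product law, and the claim follows.

Now apply \eqref{eq:dv} for each value of $F_t$, and average. Together with \eqref{eq:reports}, this gives
\begin{equation}\label{eq:gamma}
 \Gamma_{Mq}\geq\E f_q-5\beta-2h(\beta)\geq\E f_q-\frac1{2N}.
\end{equation}

\medskip\noindent\emph{The expected score.}
Return to the true joint law, fix $i$, and condition on $F_{t-1}$. The two reports are now independent. By (b), $V_i$ and $V'_i$ meet whenever both are nonempty. If $p$ and $p'$ are the probabilities that they are nonempty, then the expectation of $f_{q,i}$ is $p(5p'/2-2)$. By (c), this is at least $1/5$ if $q\theta_i\geq20$, it is nonnegative if $Mq\theta_i\geq20$, and it is always at least $-(q\theta_i)^2$.

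Divide by $q$ and sum over the powers of two $q\leq q^*$. The negative terms have $Mq\theta_i<20$, so their sum is at least $-40\theta_i/M\geq-\theta_i/400$. If $q^*\theta_i\geq20$, then the least $q$ with $q\theta_i\geq20$ has $q\theta_i<40$, and it contributes at least $\theta_i/200$. Otherwise $\theta_i/200\leq D^{-5}$. In both cases,
\[
 \sum_q\frac1q\,\E[f_{q,i}\mid F_{t-1}]\geq\frac{\theta_i}{400}-D^{-5}.
\]
Sum over $i$ and take expectations, using $\sum_i\E\theta_i=\E|W_t|$ and $D^{-4}=1/N$. Since $\sum_q1/q\leq2$, inequalities \eqref{eq:tele} and \eqref{eq:gamma} yield
\[
 2M\kappa_t\geq\sum_q\frac{\Gamma_{Mq}}q\geq\frac{\E|W_t|}{400}-\frac2N . \qedhere
\]
\end{proof}

\section{Point sets -- upper bound}\label{sec:upper}

For comparison with Theorem~\ref{thm:main}, we include the standard grid example. It is not new, and the construction of Szab\'o and Tardos \cite{ST} roughly doubles its saving in the exponent when $d$ is large.

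\begin{thm}\label{thm:upper}
For all $n$ and $d$, $\ m(n,d)\leq(d+1)\lceil n^{1/(d+1)}\rceil^{d}$.
\end{thm}

\begin{proof}
Let $k=\lceil n^{1/D}\rceil$. Take $n$ points of $\{1,\dots,k\}^D$, and perturb them slightly to make them generic. For each $s$, the grid is covered by $k^D-(k-1)^D\leq Dk^{D-1}$ lines with direction $s$. The points from one such line still form a chain of $<_s$ after the perturbation, so an antichain contains at most one of them.
\end{proof}

\section{Conclusions}

By Theorems~\ref{thm:main} and~\ref{thm:upper}, for fixed $d\geq2$ and large $n$, the quantity $1-\log m(n,d)/\log n$ lies between $\Omega(1/d)$ and $O(\log^2d/d)$. We expect that $\Theta(1/d)$ is the truth, but we have not been able to prove it. One logarithm in our bound comes from the ratio $b$ between consecutive step lengths, and the other from the number $J$ of step lengths. The exact exponent remains unknown for every $d\geq2$.

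\end{document}
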